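\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}

\title{Positivity of products of double Grothendieck polynomials\\
of classical types in independent alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a product of two double Grothendieck polynomials of Kirillov and Naruse, taken in independent alphabets, is a finite combination of double Grothendieck polynomials whose coefficients are positive in an explicit list of factors. In type $A$ this gives a square-free form of a conjecture of Gao and Xiong. In types $B,C,D$ its specialization to cohomology settles two conjectures of Samuel. We also prove Samuel's extension of the type $A$ conjecture to quantum $K$-theory.
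\end{abstract}

\section{Introduction}

Let $G$ be a complex semisimple group with opposite Borel subgroups $B,B_-$, maximal torus $T=B\cap B_-$ and Weyl group $W$. The classes $\cO^w$ of the structure sheaves of the Schubert varieties $X^w=\overline{B_-wB/B}$ form a basis of $K_T(G/B)$. Following W.~Graham \cite{Gr} in equivariant cohomology and M.~Brion \cite{Br1} in ordinary $K$-theory, D.~Anderson, S.~Griffeth and E.~Miller \cite{AGM} proved that its structure constants are, up to a known sign, polynomials with nonnegative coefficients in the elements $e^{-\alpha}-1$, $\alpha>0$. Later Anderson \cite{An} restricted the roots which can occur in such expansions, and applied this to the back stable coproduct in type $A$.

For the classical groups, A.~N.~Kirillov and H.~Naruse \cite{KN} represented $\cO^w$ by a double Grothendieck polynomial $\cG_w(a,b;x)$ depending on a parameter $\beta$. Here $b$ is the alphabet of equivariant parameters, and $x$ is absent in type $A$. We are concerned with two parts of their main theorem \cite[Theorem 1]{KN} and with a conjecture from the same paper.
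\begin{enumerate}
\item[(i)] The $\cG_w$ have the same structure constants as the $\cO^w$.
\item[(ii)] The $\cG_w$ have nonnegative coefficients.
\item[(iii)] The $K$-Stanley function $\cG_w(0,0;x)$ expands positively in the $K$-theoretic Schur $P$- or $Q$-functions of \cite{IN}.
\end{enumerate}
Statement (iii), which goes back to \cite[Remark 3]{KN}, was proved by E.~Marberg \cite{Ma}.

Since the $\cG_w$ are polynomials, the two factors of a product may be given different parameters:
\begin{equation}\label{triple}
\cG_u(a,c;x)\,\cG_v(a,b;x)=\sum_w C^w_{u,v}(b,c)\,\cG_w(a,b;x).
\end{equation}
In type $A$ with $\beta=0$, Y.~Gao and R.~Xiong \cite{GX} proved that $C^w_{u,v}$ is positive in the differences $c_i-b_j$. They conjectured \cite[Conjecture 2.12]{GX} that in general it is positive in $\beta$ and the elements $(c_i-b_j)/(1+\beta b_j)$. This is known for separated descents \cite{FGX} and in the Pieri case \cite{S2}. M.~J.~Samuel extended the conjecture to quantum $K$-theory \cite[Conjecture 3.23]{S2}. In types $B,C,D$ the question is open already for $\beta=0$, where Samuel proved Pieri cases and conjectured the general statement \cite[Conjectures 1.1 and 1.2]{S1}.

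In the present paper we prove all of these conjectures. Our main result, Theorem \ref{main}, treats all classical types and all $\beta$, and allows new variables in each of the three alphabets of the first factor. The expansions in (i), (ii), (iii) and \eqref{triple} are special cases. We show that the expansion is finite and that its coefficients are positive in an explicit list of factors. Each factor occurs at most twice in a monomial, and at most once in type $A$ or when $\beta=0$. Theorem \ref{quantum} is the analogue of \eqref{triple} in the quantum $K$-theory of an arbitrary flag variety.

The alphabet $c$ is obtained, as in \cite{GX}, by translating a Schubert variety in a larger group. We use transversality and the Kawamata--Viehweg theorem as in \cite{Br1,AGM,An}. The difficulty is that the characters involved are linearly dependent. The new tool which deals with this is Proposition \ref{key}, a positivity theorem for arbitrary nonzero characters. Its proof uses rounded fractional divisors (cf.\ \cite{EV,KW}) and the rigidity argument of Atiyah and Hirzebruch \cite{AH}.

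\subsection{Organization}
Section 2 fixes notation and recalls the results we use. Section 3 contains two lemmas, and Section 4 the positivity theorem for torus actions. The main results are stated in Section 5 and proved in Section 6. Section 7 treats quantum $K$-theory.

\section{Definitions and Notations}

\subsection{Double Grothendieck polynomials}

Fix one of the types $A,B,C,D$ and let $n\ge2$. In type $A$ let $W_n=S_n=\langle s_1,\dots,s_{n-1}\rangle$. In types $B,C$ let $W_n$ be the group of signed permutations, with the extra generator $s_0$. In type $D$ let it be the even subgroup, with the extra generator $s_{\hat1}$. Put $W_\infty=\bigcup_nW_n$, and
$$s\oplus t=s+t+\beta st,\qquad \bar t=-t/(1+\beta t),\qquad s\ominus t=s\oplus\bar t.$$
The IdCoxeter algebra of $W_n$ has generators $u_i$, subject to the braid relations and $u_i^2=\beta u_i$. It has a $\ZZ[\beta]$-basis $\{u_w\}$. Write $h_i=h_i(t)=1+tu_i$, and set
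$$F(t)=\begin{cases}
1&(A),\\
h_{n-1}\cdots h_1h_0h_1\cdots h_{n-1}&(B),\\
h_{n-1}\cdots h_1h_0^2h_1\cdots h_{n-1}&(C),\\
h_{n-1}\cdots h_2h_1h_{\hat1}h_2\cdots h_{n-1}&(D).
\end{cases}$$
Let $A_i(t)=h_{n-1}\cdots h_i$ and $G_A(a)=A_1(a_1)\cdots A_{n-1}(a_{n-1})$.

\begin{defn}[\cite{KN}]
The double Grothendieck polynomials are given by
\begin{equation}\label{gen}
G_A(\bar b)^{-1}\Big(\prod_{i\ge1}F(x_i)\Big)G_A(a)=\sum_{w\in W_n}\cG_w(a,b;x)\,u_w .
\end{equation}
They do not depend on $n$.
\end{defn}

A symmetric series $f(x)$ is $\beta$-supersymmetric if $f(t,\bar t,x)=f(x)$. Let $\Gamma$ be the $\QQ$-algebra of symmetric functions having this property for $\beta=0$. It has the Schur $P$-functions as a basis. In type $A$ we put $\Gamma=\QQ$.

\begin{lem}[{\cite[\S5]{KN}, \cite{IMN}}]\label{known}
\leavevmode
\begin{enumerate}
\item[(1)] $\cG_w$ is $\beta$-supersymmetric in $x$, has nonnegative coefficients, and is homogeneous of degree $\ell(w)$ when $\deg\beta=-1$. If $w\in W_n$, it involves $a_i,b_i$ only for $i<n$, and has degree at most $2n$ in $x_1$.
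\item[(2)] The polynomials $\cG_w|_{\beta=0}$, $w\in W_\infty$, are the double Schubert polynomials with parameters $-b$. They form a $\QQ[b]$-basis of $\Gamma[a,b]$.
\item[(3)] For $i\ge1$ put $\psi_if=(s_if-f)/(a_{i+1}\ominus a_i)$, where $s_i$ exchanges $a_i$ and $a_{i+1}$. Then $\psi_i\cG_w=\cG_{ws_i}+\beta\cG_w$ if $ws_i<w$, and $\psi_i\cG_w=0$ otherwise.
\end{enumerate}
\end{lem}

\subsection{Schubert classes}

We take $G$ adjoint, so that the character lattice $\Lambda$ of $T$ is the root lattice. We write $\chi$ for the equivariant Euler characteristic, with values in $R(T)=\ZZ[\Lambda]$. For a $T$-stable divisor $D$, the sheaf $\cO(D)$ carries the action induced from rational functions. SNC means simple normal crossing.

We use the following standard facts about a flag variety $\cF$ (see \cite{Br2} and \cite[\S2]{GK}). Schubert varieties have rational singularities. Let $\widetilde X_w$ be a Bott--Samelson resolution of the $B$-stable Schubert variety $X_w$. The preimage $\partial\widetilde X_w$ of the boundary $\partial X_w$ is an SNC divisor, and the push-forward $\xi_w$ of $[\cO(-\partial\widetilde X_w)]$ satisfies $\chi(\cF,\cO^v\xi_w)=\delta_{v,w}$. In an equivariant embedding $\cF\subset\PP(\mathcal V)$, with $\mathcal V$ an irreducible representation, $\partial X_w$ is the zero set in $X_w$ of the extremal weight coordinate $p_w$.

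In the classical types we choose the positive roots $\varepsilon_i-\varepsilon_j$ $(i<j)$, together with $-\varepsilon_i-\varepsilon_j$ (types $B,C,D$), $-\varepsilon_i$ (type $B$) and $-2\varepsilon_i$ (type $C$). We set $e^{-\varepsilon_i}=1+\beta b_i$ and define $\lambda(b)$ by
$$e^{-\lambda}=1+\beta\lambda(b).$$
Sums and negatives of weights then correspond to $\oplus$ and to the bar. Put $b_{-i}=\bar b_i$. For $z\in W_\infty$, let $f|_z$ be obtained from $f$ by substituting $a_i=\bar b_{z(i)}$, and $x_i=b_{z(i)}$ or $x_i=0$ according as $z(i)<0$ or $z(i)>0$. By \cite[Theorem 2 and Proposition 11]{KN} and homogeneity, the restriction of $\cO^w$ to the fixed point $z$ is
\begin{equation}\label{loc}
\cO^w|_z=(-\beta)^{\ell(w)}\,\cG_w|_z .
\end{equation}
In particular $\cG_w|_z=0$ unless $w\le z$, and $\cG_z|_z\ne0$.

\subsection{The positive factors}

\begin{defn}
Let $\Psi$ be a finite set of characters of a torus with character lattice $\Lambda$. An element of $\ZZ[\Lambda]$ is \emph{$\Psi$-positive} if it is a nonnegative integer combination of the elements
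$$e^{-\lambda}\prod_{\gamma\in J}(e^{-\gamma}-1),\qquad J\subset\Psi,\quad \lambda\in\Lambda\cap\sum_{\gamma\in\Psi\setminus J}[0,1]\gamma .$$
\end{defn}

Let $c=(c_1,\dots,c_n)$, $d$ and $y$ be finite sequences of new variables, of which $d$ and $y$ may be empty. We require $y$ to be empty in type $A$ and of even length in type $D$.

\begin{defn}
For $m\ge n$, call $\bar b_1,\dots,\bar b_m$ and the entries of $c,d,y$ the \emph{letters}. In type $A$ let $\Psi_m=\{c_i\oplus\bar b_j\}\cup\{c_i\oplus d_j\}$. In types $B,C,D$ let $\Psi_m$ consist of
\begin{itemize}
\item $s\oplus s'$, for distinct letters $s,s'$ which are not both in $c$ and not both in $d$;
\item $s$ in type $B$, and $s\oplus s$ in type $C$, for letters $s$ in $\bar b$ or $y$.
\end{itemize}
\end{defn}

Let $N$ be the number of letters. Under the renaming
\begin{equation}\label{rename}
(b_{m+1},\dots,b_N)=(\bar d,y,c)
\end{equation}
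each element of $\Psi_m$ is $\alpha(b)$ for a root $\alpha$ of $W_N$. In this way we also regard $\Psi_m$ as a set of roots.

\section{Basic Properties}

The first lemma is a rounding argument of the kind used by Fulkerson, Hoffman and McAndrew \cite{FHM}.

\begin{lem}\label{round}
Let $\Psi$ be any set of roots of type $A$, or let $\Psi=\Psi_m$ in type $B$, $C$ or $D$. Every point $\lambda$ of the root lattice in $\sum_{\gamma\in\Psi}[0,1]\gamma$ is a sum of distinct elements of $\Psi$.
\end{lem}

\begin{proof}
Write $\lambda=\sum t_\gamma\gamma$ with $t_\gamma\in[0,1]$, so that $S=\{\gamma:0<t_\gamma<1\}$ is as small as possible. Then $S$ is linearly independent, since otherwise we could move along a linear relation until one more coefficient became integral.

Regard $S$ as a graph on the coordinates which it involves. A root with two nonzero coordinates is an edge. A root $\pm2\varepsilon_i$ is a loop, contributing $2$ to the degree, and $\pm\varepsilon_i$ is a half-edge, contributing $1$. Since $\lambda$ is integral, no vertex has degree $1$. In type $A$ an independent set is a forest, so $S$ is empty.

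In the other types we use the letters as coordinates, and suppose that $S\neq\emptyset$. A component of $S$ has at most as many elements as vertices, and all degrees are at least $2$. Hence it is a cycle (possibly a loop) without half-edges, and it is odd by independence. Integrality forces all its coefficients to be $1/2$, so it contributes the sum $\Sigma$ of its vertices. For any vertex $s$ of the cycle, both $\Sigma-s$ and $\Sigma+s$ are sums of distinct edges of the cycle: take the perfect matching of the other vertices, or its complement. We may choose $s$ in $\bar b$ or $y$, because the graph on $c\cup d$ is bipartite.

In type $B$ we have $s\in\Psi\setminus S$. Replace $t_s$ by $1-t_s$, and compensate by replacing $\Sigma$ with $\Sigma\pm s$. In types $C,D$ the coordinate sum of $\lambda$ is even, so there is a second cycle, with a vertex $s'$ chosen in the same way. Then $s+s'\in\Psi\setminus S$. Replace $t_{s+s'}$ by $1-t_{s+s'}$ and compensate on both cycles. In each case $S$ becomes smaller, a contradiction.
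\end{proof}

We call $(Z,D)$ an \emph{orbifold pair} if it is locally the quotient, by a finite group, of a smooth variety with a normal crossing divisor. The divisor $D$ is taken reduced. The next lemma is a standard use of cyclic covers, cf.\ \cite[\S3]{EV}.

\begin{lem}\label{bir}
Let $(Z',D')$ and $(Z,D)$ be orbifold pairs, and let $\rho:Z'\to Z$ be proper and birational with $\rho^{-1}(D)=D'$ as sets. Then $R\rho_*\cO(-D')=\cO(-D)$.
\end{lem}

\begin{proof}
The statement is local on $Z$, so let $f$ be a function with zero set $D$. Choose $l$ larger than all multiplicities of $f$ on $Z$ and $Z'$. Let $\hat Z,\hat Z'$ be the normalizations of the covers $s^l=f$. They are locally finite quotients of normal toric varieties, so they have rational singularities. Hence the derived push-forward of $\cO_{\hat Z'}$ is $\cO_{\hat Z}$. The eigensheaves of the covering group with the character of $s^{-1}$ are $s^{-1}\cO(-\lceil\operatorname{div}(f)/l\rceil)$, that is, $s^{-1}\cO(-D')$ and $s^{-1}\cO(-D)$.
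\end{proof}

\section{Positivity for torus actions}

In this section $T$ is any torus, and $\Psi=\{\gamma_1,\dots,\gamma_r\}$ is a set of nonzero characters. Let $\PP_j=\CC\cup\{\infty\}$ be the projective line on which $T$ acts with tangent weight $\gamma_j$ at $0$.

\subsection{Maps to a product of projective lines}

\begin{prop}\label{key}
Let $Z$ be a smooth irreducible projective $T$-variety and $\pi=(\pi_j):Z\to\prod_j\PP_j$ an equivariant morphism. Let $E$ be a $T$-stable SNC divisor which contains every $\pi_j^{-1}(\infty)$ and is the support of an effective nef and big divisor $Z_0$. Then
$$I:=(-1)^{\dim Z-r}\,\pi_*[\cO(-E)]\big|_{0}\in R(T)$$
is $\Psi$-positive.
\end{prop}

\begin{proof}
For $1\le j\le r$ put $Z_j=\pi_j^*(\infty)$, a nef divisor, and $\mathcal N_j=\pi_j^*\cO(\{0\})=e^{\gamma_j}\cO(Z_j)$. By the projection formula,
$$\pi_*[\cO(-E)]\big|_0=\chi\Big(Z,\cO(-E)\prod_j(1-\mathcal N_j^{-1})\Big).$$
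Let $\vee$ be the involution $e^\lambda\mapsto e^{-\lambda}$, and put $P_k=\prod_{j>k}(\mathcal N_j-1)\in K_T(Z)$. Serre duality gives
$$I^\vee=\chi\big(Z,\omega_Z(E)\,P_0\big).$$

\emph{Step 1: decomposition.}
Write $Z_j=\sum_em_{ej}E_e$, where the $E_e$ are the components of $E$. The \emph{level} of $E_e$ is the largest $j\in\{0,\dots,r\}$ with $m_{ej}>0$. If $E_e$ has level $j\ge1$, then $\mathcal N_j$ is equivariantly trivial on $E_e$, so $(\mathcal N_j-1)(1-\cO(-E_e))=0$. Therefore
\begin{equation}\label{absorb}
P_k\,\cO(\pm E_e)=P_k\qquad\text{if $E_e$ has level greater than $k$.}
\end{equation}
For $t\in[0,1]^r$ put $m_e(t)=\sum_{j\ge1}m_{ej}t_j$. For $k\ge1$ define
$$R_k(t)=\sum_{\text{level}(E_e)=k}\lfloor m_e(t)\rfloor E_e,\qquad
D_k(t)=\sum_{\text{level}(E_e)=k,\ m_e(t)\in\ZZ}E_e .$$
These divisors depend only on $t_1,\dots,t_k$. Fix $t_1,\dots,t_{k-1}$ and let $t_k$ run from $0$ to $1$. Then $R_k(t)$ jumps by $D_k(t)$ on reaching $t_k$. Its total increase is the part of $Z_k$ of level $k$, and the rest of $Z_k$ has higher level. Using \eqref{absorb} twice and then telescoping, we get
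\begin{align*}
P_{k-1}&=P_{k-1}\,\cO(R_k|_{t_k=0})
=P_k\big(e^{\gamma_k}\cO(R_k|_{t_k=1})-\cO(R_k|_{t_k=0})\big)\\
&=P_k\Big((e^{\gamma_k}-1)\,\cO(R_k|_{t_k=0})+e^{\gamma_k}\sum_{0<t_k\le1}\cO(R_k(t))\,[\cO_{D_k(t)}]\Big).
\end{align*}
Apply this for $k=1,\dots,r$ in turn, using in each term the values $t_1,\dots,t_{k-1}$ already chosen. With $S=S(t)=\{j:t_j>0\}$ we obtain
\begin{equation}\label{decomp}
I^\vee=\sum_{t}\ \chi(Z,\mathcal M_t)\prod_{j\in S}e^{\gamma_j}\prod_{j\notin S}(e^{\gamma_j}-1),
\end{equation}
where
$$\mathcal M_t=\omega_Z\Big(E+\Big\lfloor\sum_{j\ge1}t_jZ_j\Big\rfloor\Big)\otimes\bigotimes_{j\in S}\cO_{D_j(t)} .$$
The sum is over the $t$ with $D_j(t)\ne0$ for all $j\in S$. There are finitely many, and they are rational.

The $D_j(t)$ are subdivisors of $E$ without common components, so their local equations form a regular sequence wherever they all meet. Thus the class of the sheaf $\mathcal M_t$ is indeed the product of the classes of its factors. It has a Koszul resolution by sums of the line bundles $\omega_Z(N_U)$, where
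$$N_U=E+\Big\lfloor\sum_{j\ge1}t_jZ_j\Big\rfloor-\sum_{j\in U}D_j(t),\qquad U\subset S .$$

\emph{Step 2: vanishing.}
Fix $t$ and $U$, and put $t_0=0$. Choose rational numbers $\epsilon_j$, negative for $j\in U$ and positive otherwise, with $|\epsilon_0|\ll|\epsilon_1|\ll\dots\ll|\epsilon_r|\ll1$. The $\QQ$-divisor $\Delta=\sum_{j\ge0}(t_j+\epsilon_j)Z_j$ is nef and big, since all $t_j+\epsilon_j$ are positive. If $E_e$ has level $k$, its coefficient in $\Delta$ is $m_e(t)$ plus a small number with the sign of $\epsilon_k$. Hence $\lceil\Delta\rceil=N_U$.

The Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{La} says that $H^i(Z,\omega_Z(\lceil\Delta\rceil))=0$ for $i>0$ when $\Delta$ is nef and big with SNC support. By the Koszul resolution, $\mathcal M_t$ has no higher cohomology either. So $\chi(Z,\mathcal M_t)$ has nonnegative coefficients.

\emph{Step 3: only one weight occurs.}
Put $\theta=\sum_jt_j\gamma_j$. We claim that $e^\theta\chi(Z,\mathcal M_t)$ is a constant. By the holomorphic Lefschetz formula \cite{AS},
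$$\chi(Z,\mathcal M_t)=\sum_F\int_F\frac{\operatorname{ch}_T([\mathcal M_t]|_F)\operatorname{td}(F)}{\prod_i(1-e^{-\nu_i-\zeta_i})}.$$
Here $F$ runs over the components of $Z^T$, and the $\nu_i\neq0$ and $\zeta_i$ are the weights and Chern roots of the normal bundle of $F$.

Only components meeting every $D_j(t)$, $j\in S$, contribute. Such an $F$ is mapped to $\infty$ by $\pi_j$ for $j\in S$, since $F$ is connected and $\gamma_j\ne0$. So $\cO(Z_j)$ has weight $-\gamma_j$ on $F$. Now
$$N_U=\sum_jt_jZ_j+\sum_e\delta_eE_e\qquad\text{with }0\le\delta_e\le1.$$
At a point of $F$, the direct sum of the normal lines of the $E_e$ through that point is a quotient of the tangent space of $Z$. The weight of $\omega_Z$ is $-\sum\nu_i$. Hence the weight of $\omega_Z(N_U)$ on $F$ is $-\theta-\sum_i\kappa_i\nu_i$ with $0\le\kappa_i\le1$.

It follows that $e^\theta\chi(Z,\mathcal M_t)$ is a signed sum of integrals which depend on the torus only through factors
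$$\frac{e^{-\kappa_i\nu_i}}{1-e^{-\nu_i-\zeta_i}}=\frac{e^{(1-\kappa_i)\nu_i}}{e^{\nu_i}-e^{-\zeta_i}} .$$
Expanded in the nilpotent $\zeta_i$, such a factor has bounded coefficients both as $\nu_i\to+\infty$ and as $\nu_i\to-\infty$. Thus $e^\theta\chi(Z,\mathcal M_t)$ is a finite sum of exponentials which is bounded along every generic real ray. It is therefore constant.

By Steps 2 and 3, $\chi(Z,\mathcal M_t)=n_te^{-\theta}$ with $n_t\in\ZZ_{\ge0}$, and $n_t=0$ unless $\theta$ is a character. So \eqref{decomp} becomes
$$I=\sum_tn_t\,e^{-\sum_{j\in S}(1-t_j)\gamma_j}\prod_{j\notin S}(e^{-\gamma_j}-1),$$
which is $\Psi$-positive.
\end{proof}

\subsection{Transversality}

Let a linear algebraic group $\mathbf G$ act on a smooth irreducible projective variety $\cX$, and let $L,H\subset\mathbf G$ be closed connected subgroups containing $T$. Let $V\subset\operatorname{Lie}\mathbf G$ be an $r$-dimensional $T$-submodule with weights $\Psi$, and assume that $\Psi$ lies in an open half-space. Then $V$ consists of nilpotent elements, so $\exp:V\to\mathbf G$ is a morphism.

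Let $Y$ be a smooth irreducible projective $L$-variety, with a stable SNC divisor $\partial Y$ (possibly empty) and an $L$-equivariant morphism $\mu:Y\to\cX$. Let $(\Omega,\partial\Omega,\rho)$ be data of the same kind for $H$. Put
$$Z=\{(\eta,p,o)\in V\times Y\times\Omega:\ \mu(p)=\exp(\eta)\rho(o)\},$$
and let $D\subset Z$ be the locus where $p\in\partial Y$ or $o\in\partial\Omega$.

\begin{prop}\label{trans}
Suppose that there are a $T$-equivariant morphism $g$ from $Y$ to a projective space and a $T$-stable hyperplane $\Pi$, and that the following hold.
\begin{enumerate}
\item[(a)] The vector fields from $\mathfrak l+V+\mathfrak h$ span the tangent space of $\cX$ at every $T$-fixed point of $\mu(Y)$.
\item[(b)] $D$ is the set of points of $Z$ with $g(p)\in\Pi$.
\item[(c)] $g$ is injective on a dense open $L$-stable set $Y^\circ$, and $\rho$ is injective on a dense open $H$-stable set $\Omega^\circ$.
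\end{enumerate}
Then the following element is $\Psi$-positive:
$$(-1)^{\dim Y+\dim\Omega-\dim\cX}\,\chi\big(\cX,\ \mu_*[\cO(-\partial Y)]\cdot\rho_*[\cO(-\partial\Omega)]\big).$$
\end{prop}

\begin{proof}
Consider the points $(\eta,p,o)\in Z$ for which the map
$$L\times V\times H\to\cX,\qquad(l,\eta',h)\mapsto l\exp(\eta')h\rho(o)$$
fails to be a submersion at $(1,\eta,1)$. They form a closed $T$-stable set, which has no fixed point by (a). If it were nonempty, its image in $V$ would be closed and $T$-stable, and so would contain $0$. Its fibre over $0$ would then have a fixed point by Borel's theorem. So the set is empty.

It follows that the scheme $\{(l,\eta,h,p,o):\mu(p)=l\exp(\eta)h\rho(o)\}$ is smooth over $Y\times\Omega$ of the expected relative dimension. Replacing $(p,o)$ by $(l^{-1}p,ho)$ identifies it with $L\times H\times Z$. Hence $Z$ is smooth of pure dimension $r+\dim Y+\dim\Omega-\dim\cX$, the boundary of $Y\times\Omega$ pulls back to the SNC divisor $D$, and the preimage of $Y^\circ\times\Omega^\circ$ is dense in $Z$. Let $\pi:Z\to V$ be the projection. By (c), the map $(\pi,g)$ is generically injective on each component of $Z$.

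As $Z$ is the transverse preimage of the diagonal of $\cX\times\cX$, the class $[\cO_Z]$ on $V\times Y\times\Omega$ is the pull-back of the class of the diagonal. Multiply it by $\cO(-\partial Y)\boxtimes\cO(-\partial\Omega)$, push forward to $V$, and restrict to $0$. This shows that the Euler characteristic in the statement equals $\pi_*[\cO_Z(-D)]|_0$.

Now embed $V$ in $\prod_j\PP_j$ and take the closure of $Z$ in $\prod_j\PP_j\times Y\times\Omega$. Choose an equivariant resolution $\bar Z$ of this closure on which the pull-back $Z_0$ of the ample divisor $\sum_j\{\pi_j=\infty\}+\Pi$ under $(\pi,g)$ has SNC support $E$. Then $Z_0$ is nef and big on each component. By (b) and Lemma \ref{bir}, the push-forwards of $\cO_{\bar Z}(-E)$ and $\cO_Z(-D)$ agree over $V$. Apply Proposition \ref{key} to each component of $\bar Z$.
\end{proof}

\section{Main results}

Let $u,v\in W_n$, and let $c,d,y$ be as in \S2.3. Let $a'$ be a sequence obtained by inserting the entries of $d$ into $a$ at arbitrary places. We write $x,y$ for the union of the two alphabets.

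\begin{thm}\label{main}
In each of the types $A,B,C,D$ there is a unique expansion
\begin{equation}\label{expansion}
\cG_u(a',c;x,y)\,\cG_v(a,b;x)=\sum_{w\in W_\infty}C^w_{u,v}\,\cG_w(a,b;x)
\end{equation}
with coefficients independent of $a$ and $x$, and it has the following properties.
\begin{enumerate}
\item[(1)] The sum is finite.
\item[(2)] Let $w\in W_m$, $m\ge n$, and $k=\ell(u)+\ell(v)-\ell(w)$. Then $C^w_{u,v}$ is a nonnegative integer combination of the products
$$\beta^{|J|-k}\prod_{\gamma\in J}\gamma\prod_{\gamma\in K}(1+\beta\gamma),\qquad J,K\subset\Psi_m,\quad|J|\ge k .$$
\item[(3)] In type $A$ the products with $K=\emptyset$ suffice.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{formal} below gives a unique formal expansion. Parts (2) and (3) are Proposition \ref{pos}, and part (1) is Proposition \ref{finite}.
\end{proof}

Taking $d$ and $y$ empty, we obtain the positivity of \eqref{triple}.

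\begin{cor}\label{cortriple}
The coefficient $C^w_{u,v}(b,c)$ is a polynomial with nonnegative integer coefficients in $\beta$ and the following factors.
\begin{center}
\begin{tabular}{cl}
type $A$:&$c_i\ominus b_j$;\\
type $B$:&$c_i\ominus b_j$, \ $\bar b_i\oplus\bar b_j$ $(i<j)$, \ $\bar b_i$;\\
type $C$:&$c_i\ominus b_j$, \ $\bar b_i\oplus\bar b_j$ $(i\le j)$;\\
type $D$:&$c_i\ominus b_j$, \ $\bar b_i\oplus\bar b_j$ $(i<j)$.
\end{tabular}
\end{center}
The polynomial can be chosen of degree at most two in each factor, and square-free in these factors in type $A$ or when $\beta=0$.
\end{cor}

In type $A$ this proves \cite[Conjecture 2.12]{GX}. For $\beta=0$ it proves \cite[Conjectures 1.1 and 1.2]{S1}, whose two parameter alphabets are our $-b$ and $-c$. By iteration, Theorem \ref{main} extends to any number of factors with independent alphabets. Setting $c=b$ shows that the finite $\ZZ[\beta][b,\bar b]$-combinations of the $\cG_w$ form a ring.

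In types $B,C,D$, call $w$ Grassmannian if $ws_i>w$ for all $i\ge1$. For such $w$, the polynomial $\cG_w$ is one of the factorial functions $GP_\lambda(x|0,b)$, $GQ_\lambda(x|b)$, $GP_\lambda(x|b)$ of \cite{IN}, according to the type \cite[Proposition 5]{KN}.

\begin{cor}
In types $B,C,D$, let $d=(d_1,\dots,d_n)$. Then $\cG_u(d,c;x,y)$ is a finite combination of these factorial functions, with coefficients as in Theorem \ref{main}(2).
\end{cor}

\begin{proof}
Take $v=e$ and put $d$ in front of $a$. The left side of \eqref{expansion} is then killed by every $\psi_i$. By Lemma \ref{known}(3), only Grassmannian $w$ occur.
\end{proof}

Setting $b=c=d=y=0$ recovers Marberg's theorem (iii).

\begin{exam}
In type $A$, with $\gamma=c_1\ominus b_2$,
$$\cG_{s_1}(a,c)\,\cG_{s_1}(a,b)=\gamma\,\cG_{s_1}(a,b)+(1+\beta\gamma)\,\cG_{s_2s_1}(a,b).$$
In type $C$, put $\gamma_{ij}=\bar b_i\oplus\bar b_j$. For $u=s_0s_1s_0$, $v=s_0s_1$ and $w=s_0s_1s_0s_1$, localizing \eqref{triple} at $u$ and $w$ gives
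$$C^w_{u,v}(b,c)=\gamma_{11}(1+\beta\gamma_{12})+\gamma_{22}(1+\beta\gamma_{11}).$$
\end{exam}

\begin{rem}
The proof does not give a combinatorial rule for the coefficients. We also do not know whether part (3) holds in types $B,C,D$ for $\beta\ne0$, because the rounding in Lemma \ref{round} may use a root belonging to $J$.
\end{rem}

\section{Identification with Euler characteristics}

\subsection{The formal expansion}

Here we grade by the degree in the variables other than $\beta$. Let $\mathcal K$ be the ring of formal series whose homogeneous parts lie in $\QQ[\beta][b,c,d,y]$. It is an integral domain. An infinite sum is convergent if only finitely many terms contribute to each degree.

\begin{lem}\label{formal}
There is a unique convergent expansion \eqref{expansion} with $C^w_{u,v}\in\mathcal K$.
\end{lem}

\begin{proof}
The left side is $\beta$-supersymmetric in $x$, so its lowest part lies in $\Gamma[\beta,a,b,c,d,y]$. The lowest part of $\cG_w$ is $\cG_w|_{\beta=0}$. By Lemma \ref{known}(2) we can remove the lowest part of the left side by subtracting a finite combination of the $\cG_w$. The remainder is again $\beta$-supersymmetric, and we repeat. Uniqueness follows by taking the lowest part of a relation.
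\end{proof}

\subsection{Positivity}

\begin{prop}\label{pos}
The coefficients $C^w_{u,v}$ satisfy parts (2) and (3) of Theorem \ref{main}.
\end{prop}

\begin{proof}
Localizing \eqref{expansion} at $z\in W_m$ gives
\begin{equation}\label{system}
\cG_u(a',c;x,y)|_z\ \cG_v|_z=\sum_{w\le z}C^w_{u,v}\,\cG_w|_z .
\end{equation}
This triangular system determines $C^w_{u,v}$ for $w\in W_m$. Its known terms contain no $b_j$ with $j>m$, so we may use the renaming \eqref{rename}. Since $\cG_u$ involves only the first $n-1$ entries of $a'$, we may assume that all of $d$ precedes $a_{m+1}$.

\emph{Step 1: a geometric model.}
Let $G$ be the adjoint group of the given type with Weyl group $W_N$. Divide $(1,\dots,N)$ into consecutive blocks $\mathbf b=(1,\dots,m),\mathbf d,\mathbf y,\mathbf c$ according to \eqref{rename}. Let $\mathbf a$ be the shuffle of $\mathbf b$ and $\mathbf d$ prescribed by $a'$. Define elements of $W_N$ in one-line notation by
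$$\sigma=[\mathbf a,\mathbf y,\mathbf c],\qquad\tau=[\mathbf c,\mathbf b,\mathbf d,-\mathbf y].$$
Let $L\supset T$ be the Levi subgroup with Weyl group $W_m$. Put $B_L=B\cap L$ and $Y=L/B_L$, with Schubert varieties $Y^v$ and $Y_w$. As $\sigma^{-1}$ is positive and increasing on $\mathbf b$, we have $B_L\subset\sigma B\sigma^{-1}$. So $f(lB_L)=l\sigma B$ defines an $L$-equivariant morphism $f:Y\to G/B$.

The restriction of $[\cO_{\tau X^u}]$ to $f(z)=z\sigma$ is $\tau(\cO^u|_{\tau^{-1}z\sigma})$. By \eqref{loc}, it is $(-\beta)^{\ell(u)}$ times the value of $\cG_u$ on the three alphabets
$$(\bar b_{z\sigma(i)})_i,\qquad(b_{\tau(i)})_i,\qquad\{b_{z\sigma(i)}:\tau^{-1}z\sigma(i)<0\}.$$
The first begins with $a'|_z$, the second begins with $c$, and the third consists of $y$ and the nonzero entries of $x|_z$. So this value is $\cG_u(a',c;x,y)|_z$. Comparing \eqref{system} with the Schubert expansion of $f^*[\cO_{\tau X^u}]\cdot\cO^v$ in $K_T(Y)$, we find
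\begin{equation}\label{euler}
\beta^kC^w_{u,v}=(-1)^k\chi\big(Y,\ f^*[\cO_{\tau X^u}]\cdot\cO^v\cdot\xi_w\big).
\end{equation}

\emph{Step 2: the roots.}
Let $P\supset B_-$ be the parabolic subgroup whose Levi factor has the roots $\varepsilon_i-\varepsilon_j$ with $i,j>n$. It stabilizes $X^u$, since $s_iu>u$ for $i>n$. So $Q=\tau P\tau^{-1}$ stabilizes $\tau X^u$. The element $\tau$ sends $(b_1,\dots,b_N)$ to $(c,b_1,\dots,b_m,\bar d,\bar y)$. With $\bar b=(\bar b_1,\dots,\bar b_m)$, the roots outside $\mathfrak q$ are therefore
\begin{itemize}
\item $c_i\oplus\bar c_j$ for $i<j$, and $c_i\oplus s$ for $s$ in $\bar b,d,y$;
\item in types $B,C,D$, also $s\oplus s'$ for distinct $s,s'$ in $\bar c,\bar b,d,y$, together with $s$ in type $B$ and $s\oplus s$ in type $C$.
\end{itemize}
The tangent weights of $G/B$ at $z\sigma$ are the images under $z\sigma$ of the negative roots. They are the roots whose last nonzero coordinate in the ordered basis $(b_{z\sigma(1)},\dots,b_{z\sigma(N)})$ is positive. This basis contains $\bar d$ and ends with $c_1,\dots,c_n$. So a root in the list is not a tangent weight if it involves some $\bar c_j$, or if it involves only letters of $d$. The remaining roots in the list are exactly those of $\Psi_m$.

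Let $V$ be the sum of the root spaces for $\Psi_m$. We have shown that $\mathfrak q+V$ spans the tangent space of $G/B$ at $z\sigma$ for every $z\in W_m$. Also $\Psi_m$ lies in an open half-space, since $\tau^{-1}\Psi_m$ consists of positive roots.

\emph{Step 3: positivity.}
We apply Proposition \ref{trans} with
$$\mathbf G=G\times L\times L,\qquad\cX=G/B\times Y\times Y,\qquad H=Q\times(B_-\cap L)\times B_L .$$
The groups $T\subset L$ are embedded diagonally, and $V$ lies in the first factor. Take $\mu=(f,\mathrm{id},\mathrm{id})$ and $\partial Y=\emptyset$. Let $\Omega$ be the product of equivariant resolutions of $\tau X^u$ and $Y^v$ with the Bott--Samelson variety $\widetilde Y_w$, and let $\partial\Omega$ be the pull-back of $\partial\widetilde Y_w$.

By Step 2, $\mathfrak q+V$ spans the first summand of the tangent space of $\cX$ at $\mu(z)$. Modulo this summand, the other two are spanned by $\mathfrak l+\mathfrak h$, because two opposite Borel subalgebras span $\mathfrak l$. This proves (a). For (b) and (c), let $g$ be an equivariant projective embedding of $Y$ and $\Pi=\{p_w=0\}$. Finally $\dim Y+\dim\Omega-\dim\cX=-k$. Since Schubert varieties have rational singularities, we conclude that \eqref{euler} is $\Psi_m$-positive.

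By Lemma \ref{round}, each weight $\lambda$ which occurs is the sum of a subset $K\subset\Psi_m$. Since $e^{-\gamma}=1+\beta\gamma(b)$, this expresses $C^w_{u,v}$ as a nonnegative integer combination of the products in part (2), so far without the condition $|J|\ge k$. In type $A$ we apply Lemma \ref{round} to $\Psi_m\setminus J$ instead. Then $K\cap J=\emptyset$, and multiplying out gives products with $K=\emptyset$.

Let $j$ be the least value of $|J|$ which occurs. The linear parts of the elements of $\Psi_m$ are positive at $b_i=-1$, $c_i=d_i=y_i=1$. So the part of $C^w_{u,v}$ of degree $j$ is $\beta^{j-k}$ times a nonzero polynomial free of $\beta$. As $C^w_{u,v}\in\mathcal K$, we get $j\ge k$.
\end{proof}

\subsection{Finiteness}

\begin{prop}\label{finite}
Only finitely many $C^w_{u,v}$ are nonzero.
\end{prop}

\begin{proof}
The factor $G_A(\bar b)^{-1}$ in \eqref{gen} is invertible. So for each $m$ the families $\{\cG_w(a,b;x)\}$ and $\{\cG_w(a,0;x)\}$, $w\in W_m$, span the same $\mathcal K$-module. It therefore suffices to prove, for all $v\in W_n$, that \eqref{expansion} is finite at $b=0$.

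At $b=0$ every term of \eqref{expansion} has nonnegative coefficients, by Proposition \ref{pos}, so there is no cancellation. Suppose that $w$ occurs. By Lemma \ref{known}(1), $\cG_w(a,0;x)$ contains no $a_i$ with $i\ge n$ and has degree at most $4n$ in $x_1$. By Lemma \ref{known}(3), $w$ has no right descent $s_i$ with $i\ge n$.

In type $A$, $\ell(w)$ is at most the degree of the left side of \eqref{expansion} in $a$. In the other types, the lowest part of $\cG_w(0,0;x)$ is an element of $\Gamma$ of degree $\ell(w)$. It is nonzero, as it contains $x_1\cdots x_{\ell(w)}$. Being a combination of Schur $P$-functions, it has a strict partition as its lexicographically leading exponent. Hence $\ell(w)\le1+2+\dots+4n$.

Each connected component of the support of $w$ in the Dynkin diagram contains a right descent and has at most $\ell(w)$ nodes. So all $w$ which occur lie in one finite group $W_m$.
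\end{proof}

\section{Quantum $K$-theory}

Now let $G$ be adjoint of any type and $\cF$ any of its flag varieties, with Schubert varieties indexed by minimal coset representatives. For an effective curve class $\delta$, put $|\delta|=\int_\delta c_1(T_\cF)$ and $\overline M=\overline M_{0,3}(\cF,\delta)$. Let $\mathcal D\subset\overline M$ be the divisor of stable maps with a node separating the third marked point from the first two.

The variety $\overline M$ is projective and irreducible of dimension $\dim\cF+|\delta|$, and $(\overline M,\mathcal D)$ is an orbifold pair \cite{FP,KP}. For $\phi,\phi'\in K_T(\cF)$, the coefficient of $q^\delta\cO^w$ in the quantum product $\phi\star\phi'$ is
\begin{equation}\label{qk}
\chi\big(\overline M,\ [\cO(-\mathcal D)]\cdot\mathrm{ev}_1^*\phi\cdot\mathrm{ev}_2^*\phi'\cdot\mathrm{ev}_3^*\xi_w\big),
\end{equation}
see \cite{Gi2} and \cite[Remark 5.3]{BM}.

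Positivity of $\cO^u\star\cO^v$ in the simple roots was recently proved by A.~S.~Buch, P.-E.~Chaput, L.~C.~Mihalcea and N.~Perrin \cite{BCMP}, and for complete flags also in \cite{QK}. We allow a translate of one factor and control the roots. The divisor used below is the one shown to be nef and big in \cite{BCMP}.

\begin{thm}\label{quantum}
Let $\tau\in W$, and let $P,P'\supset B_-$ be parabolic subgroups stabilizing $X^u$ and $X^v$ respectively. Put $Q=\tau P\tau^{-1}$, and let $\Psi$ be the set of roots outside $\mathfrak q+(\mathfrak p'\cap\mathfrak b)$. Then the coefficient of $q^\delta\cO^w$ in $[\cO_{\tau X^u}]\star\cO^v$, multiplied by $(-1)^{\ell(u)+\ell(v)-\ell(w)-|\delta|}$, is $\Psi$-positive.
\end{thm}

\begin{proof}
We apply Proposition \ref{trans} with $\mathbf G=G^3$, $\cX=\cF^3$, $H=Q\times P'\times B$, and $L=G$ embedded diagonally. Let $V$ be the sum of the root spaces for $\Psi$ in the first factor. The roots in $\tau^{-1}\Psi$ are positive, so $\Psi$ lies in an open half-space.

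Let $Y\to\overline M$ be a $G$-equivariant resolution on which the preimage $\partial Y$ of $\mathcal D$ is an SNC divisor, and let $\mu$ be given by the three evaluation maps. Let $\Omega$ be the product of equivariant resolutions of $\tau X^u$ and $X^v$ with $\widetilde X_w$, with boundary pulled back from $\partial\widetilde X_w$. By Lemma \ref{bir} and \eqref{qk}, the signed Euler characteristic in Proposition \ref{trans} is the signed coefficient in the statement.

Since $\mathfrak p'+\mathfrak b=\mathfrak g$ and $\mathfrak q+V+(\mathfrak p'\cap\mathfrak b)=\mathfrak g$, we have $\mathfrak l+V+\mathfrak h=\mathfrak g^3$. This gives (a).

Embed $\cF$ in $\PP(\mathcal V)$ and let $l$ be the degree of $\delta$. The domain of a stable map contracts to $\PP^1$, with the marked points going to $0,1,\infty$. Givental's morphism (\cite{Gi1}, \cite[Lemma 2.6]{LLY}) then gives an equivariant morphism
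$$\overline M\to\PP\big(\mathcal V\otimes H^0(\PP^1,\cO(l))\big).$$
It sends a stable map to the vector of forms defining its restriction to the uncontracted component, multiplied by a scalar form. This form vanishes at the image of each contracted tree, to order equal to the degree of the tree. Let $g$ be the composite with $Y\to\overline M$. The morphism is injective on maps with irreducible domain, which gives (c).

The stable map lies in $\mathcal D$ exactly when a tree is contracted to $\infty$, and such a tree has positive degree by stability. So the value of the vector of forms at $\infty$ is zero on $\mathcal D$, and elsewhere it spans the line $\mathrm{ev}_3$. Let $\Pi$ be the hyperplane on which $p_w$ vanishes on this value. On $Z$ the point $\mathrm{ev}_3$ lies in $X_w$, so (b) holds.
\end{proof}

Taking $\tau=e$ and using Lemma \ref{round}, we get the following. For Grassmannians and $\delta=0$ it is due to O.~Pechenik and A.~Yong \cite[Corollary 1.5]{PY}, in answer to a question of A.~Knutson.

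\begin{cor}
For every flag variety of type $A$, the structure constants of $QK_T(\cF)$, with the sign of Theorem \ref{quantum}, are nonnegative integer combinations of square-free monomials in the elements $e^{-\alpha}-1$, $\alpha>0$.
\end{cor}

Finally let $\cG^q_w(a,b)$ be the quantum double Grothendieck polynomials of type $A$, made homogeneous by $\deg q_i=2$ and $\deg\beta=-1$. At $\beta=-1$ and for $w\in S_N$, they represent $\cO^w$ in $QK_T(GL_N/B)$, in a presentation which sends the $a_i$ to $W$-invariant classes \cite{MNS}. By \cite[\S4]{S2} there is a finite expansion
$$\cG^q_u(a,c)\,\cG^q_v(a,b)=\sum_{w,\delta}C^{w,\delta}_{u,v}(b,c)\,q^\delta\,\cG^q_w(a,b).$$

\begin{cor}
Each $C^{w,\delta}_{u,v}(b,c)$ is a $\ZZ_{\ge0}[\beta]$-combination of square-free monomials in the elements $c_i\ominus b_j$. In particular \cite[Conjecture 3.23]{S2} holds.
\end{cor}

\begin{proof}
Let $u,v\in S_n$. Choose $m\ge n$ so that all $w$ in the expansion lie in $S_m$ and all variables in it have index at most $m$. Use $N=m+n$, $\tau=[\mathbf c,\mathbf b]$ and $P$ as in Proposition \ref{pos}, and take $P'=P$.

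The Weyl group acts on quantum $K$-theory by ring automorphisms, so $\cG^q_u(a,c)$ represents $[\cO_{\tau X^u}]$. The roots outside $\mathfrak q$ are the $c_i\ominus b_j$ $(j\le m)$ and the $c_i\ominus c_j$ $(i<j)$, and the latter belong to $\mathfrak p\cap\mathfrak b$. So $\Psi=\{c_i\ominus b_j\}$.

Put $k=\ell(u)+\ell(v)-\ell(w)-|\delta|$. By Theorem \ref{quantum}, Lemma \ref{round} and homogeneity, $C^{w,\delta}_{u,v}$ is a nonnegative integer combination of the products $\beta^{|J|-k}\prod_{\gamma\in J}\gamma$ with $J\subset\Psi$. The coefficient is regular at $\beta=0$, so $|J|\ge k$ as in Proposition \ref{pos}.
\end{proof}

\end{document}
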